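\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\tH}{\mathtt{H}}
\newcommand{\tL}{\mathtt{L}}
\newcommand{\tB}{\mathtt{B}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\zero}{zero}
\DeclareMathOperator{\rmin}{rmin}
\DeclareMathOperator{\Rmin}{Rmin}
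\DeclareMathOperator{\Src}{Src}
\DeclareMathOperator{\prof}{prof}

\begin{document}

\title[The pattern $\underline{12}0$ in inversion and ascent sequences]{On the pattern $\underline{12}0$ in arbitrary inversion and ascent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin and Fu proved that $\underline{12}0$-avoiding ascent sequences are counted by the triangular binomial coefficients, and $\underline{12}0$-avoiding inversion sequences by the refined powered Catalan numbers. We remove the avoidance hypothesis from both results: for every $r$, we count the sequences in which exactly $r$ ascents begin an occurrence of $\underline{12}0$. A new bijection from ascent sequences to Fishburn matrices turns $r$ into the number of zeros on the diagonal and yields explicit generating functions. We also find a reversal symmetry of ascent sequences, which shows that $r$ and the number of submaximal ascents have a symmetric joint distribution. For inversion sequences, a second bijection carries $r$ to the analogous statistic of the pattern $110$ and preserves the multiset of weak right-to-left minima.
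\end{abstract}

\keywords{Vincular patterns; ascent sequences; inversion sequences; Fishburn matrices; powered Catalan numbers}

\maketitle

\section{Introduction}

Pattern avoidance was brought to ascent sequences by Duncan and Steingr\'imsson~\cite{ds}, and to inversion sequences by Corteel, Martinez, Savage and Weselcouch~\cite{cor} and by Mansour and Shattuck~\cite{mash}. Vincular patterns were then treated by Lin and Yan~\cite{ly} and by Auli and Elizalde~\cite{ae}. Two conjectures of~\cite{ly} about the pattern $\underline{12}0$ were settled by Lin and Fu~\cite{lf}, and a related enumeration problem for $\underline{23}14$-avoiding permutations has just been solved by Beaton and Britt~\cite{bb}. We show here that the two theorems of Lin and Fu are the constant terms of identities valid for all ascent sequences and all inversion sequences.

We first fix the terminology. Put $[n]:=\{1,\ldots,n\}$. For a word $w=w_1\ldots w_n$ on $\N=\{0,1,\ldots\}$, let $\len(w)$, $\last(w)$ and $\zero(w)$ be its length, its last entry and its number of zeros. An {\em ascent} is an index $i$ with $w_i<w_{i+1}$. Its {\em bottom} is $w_i$, its {\em top} is $w_{i+1}$, and $\asc(w)$ is the number of ascents. The word is {\em primitive} if no two adjacent entries are equal. The sets of {\em inversion sequences} and of {\em ascent sequences}~\cite{bcdk} of length $n$ are
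$$
\I_n:=\{e\in\N^n: e_i<i\text{ for all }i\},\qquad
\A_n:=\{e\in\N^n: e_i\le\asc(e_1\ldots e_i)\text{ for all }i\}.
$$
The second condition is equivalent to the customary one, namely $e_1=0$ and $e_{i+1}\le\asc(e_1\ldots e_i)+1$.

We call an entry of $w$ {\em low} if it is a weak right-to-left minimum, that is, if no later entry is smaller. Let $m_v(w)$ be the number of low entries equal to $v$, let $\Rmin(w):=\{v:m_v(w)>0\}$, and let $\rmin(w):=|\Rmin(w)|$. Note that $\zero(w)=m_0(w)$ and $\last(w)=\max\Rmin(w)$.

An occurrence of a pattern $\tau$ in $w$ is a subsequence order isomorphic to $\tau$ whose underlined letters, if any, are adjacent in $w$. Let $\occ_\tau(w)$ be the number of positions at which an occurrence of $\tau$ begins. Our main statistic is
$$
\occ(w):=\occ_{\underline{12}0}(w)=|\{i: w_j<w_i<w_{i+1}\text{ for some }j>i+1\}|,
$$
the number of ascents whose bottom is not low. It vanishes exactly when $w$ avoids $\underline{12}0$.

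The first theorem of Lin and Fu~\cite{lf} reads
\begin{equation}\label{eq:LF1}
|\{e\in\A_n:\asc(e)=k,\ \occ(e)=0\}|=T(n,k):=\binom{\binom{k+2}{2}+n-k-2}{n-k-1}.
\end{equation}
They derive it from the following formula~\cite[Thm.~2.3]{lf}, which they prove by induction:
\begin{equation}\label{eq:LF2}
\sum_e x^{\len(e)-k-1}=(1+x)^{\binom i2}\prod_{\ell=i+1}^k\bigl((1+x)^\ell-1\bigr).
\end{equation}
Here $e$ ranges over the primitive ascent sequences with $\asc(e)=k$, $\last(e)=i$ and $\occ(e)=0$.

A {\em Fishburn matrix} is an upper triangular matrix $M=(M_{ij})_{0\le i,j\le k}$ over $\N$ with no zero row and no zero column. Let $\M_n$ be the set of those whose entries sum to $n$, and put
$$
\Src(M):=\{j: M_{ij}=0\text{ for all }i<j\}.
$$
Our first result extends \eqref{eq:LF1} and \eqref{eq:LF2} to every value of $\occ$.

\begin{theorem}\label{thm:matrix}
For $n\ge1$ there is an explicit bijection $\Psi:\A_n\to\M_n$ such that, with $M=\Psi(e)$,
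\begin{enumerate}
\item[(i)] $M$ has $\asc(e)+1$ rows;
\item[(ii)] the diagonal of $M$ contains exactly $\occ(e)$ zeros, and its sum is the number of low entries of $e$;
\item[(iii)] $\Src(M)=\Rmin(e)$, and in particular $\max\Src(M)=\last(e)$;
\item[(iv)] $M$ is a $0/1$ matrix if and only if $e$ is primitive.
\end{enumerate}
\end{theorem}

A matrix in $\M_n$ with $k+1$ rows and positive diagonal is obtained from the identity matrix by distributing $n-k-1$ units among $\binom{k+2}2$ cells. So the case $\occ(e)=0$ is a bijective proof of~\eqref{eq:LF1}. The generating functions for arbitrary $\occ(e)$ are given in Theorem~\ref{thm:gf}.

Bijections from $\A_n$ to $\M_n$ were constructed earlier by Dukes and Parviainen~\cite{dp} and by Chen, Yan and Zhou~\cite{cyz}, and the latter also keeps track of $\Rmin$, through north-east extreme cells. Under those maps the diagonal records another statistic. Call an entry $e_i$ of an ascent sequence {\em high} if $e_i=\asc(e_1\ldots e_i)$, and let $\sub(e)$ be the number of {\em submaximal ascents}, those whose top is not high. The maps of~\cite{dp,cyz} produce $\sub(e)$ zeros on the diagonal. We have $\sub(e)=0$ exactly when $e$ avoids $1\underline{01}$, because high ascent tops are new values, while the top of the first submaximal ascent repeats an earlier value. Lin and Yan~\cite{ly} showed that $T(n,k)$ counts these sequences too.

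It follows from Theorem~\ref{thm:matrix} and~\cite{dp,cyz} that $\occ$ and $\sub$ are equidistributed. Our second result is that their joint distribution is symmetric, and that the symmetry extends to the order in which high and low entries appear. The {\em profile} $\prof(e)$ is obtained by writing $\tH$, $\tL$ or $\tB$ for each entry of $e$ that is only high, only low, or both, and skipping the other entries. For a word $\omega$ on these three letters, let $\omega^*$ be obtained by reversing each maximal $\tB$-free factor and exchanging $\tH$ with $\tL$. For instance, $\prof(0120)=\mathtt{BHHL}$ and $\prof(0101)=\mathtt{BHLL}=(\mathtt{BHHL})^*$.

\begin{theorem}\label{thm:sym}
For $n\ge1$, the quadruples $(\asc,\occ,\sub,\prof)$ and $(\asc,\sub,\occ,\prof^*)$ have the same distribution on $\A_n$. In particular,
$$
\sum_{e\in\A_n}t^{\asc(e)}y^{\occ(e)}z^{\sub(e)}=\sum_{e\in\A_n}t^{\asc(e)}y^{\sub(e)}z^{\occ(e)}.
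$$
\end{theorem}

Symmetric distributions on $\A_n$ for other statistics can be found in~\cite{cyz,fjlyz,js}.

We turn to inversion sequences. Define polynomials $c_{n,k}(y)$ by $c_{1,1}(y)=1$, $c_{n,0}(y)=0$ and, for $n\ge2$ and $1\le k\le n$,
\begin{equation}\label{eq:rec}
c_{n,k}(y)=c_{n-1,k-1}(y)+\sum_{j=k}^{n-1}\Biggl(k+\sum_{r=1}^{j-k}\binom{k+r-1}{r+1}y^r\Biggr)c_{n-1,j}(y).
\end{equation}
The constant terms $c_{n,k}(0)$ are the refined {\em powered Catalan numbers}~\cite{bbgr}. They count the sequences in $\I_n$ with $k$ zeros that avoid $110$, and also those that avoid $101$~\cite{cor}. The second theorem of Lin and Fu~\cite{lf} is the same statement for $\underline{12}0$. They also observe that $(\last,\zero,\rmin)$ is equidistributed over the avoiders of $\underline{12}0$ and of $110$. All of this extends to the whole of $\I_n$.

\begin{theorem}\label{thm:inv}
For $n\ge1$ there is an explicit bijection $\phi:\I_n\to\I_n$ such that
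$$
\occ_{110}(\phi(e))=\occ(e)\quad\text{and}\quad m_v(\phi(e))=m_v(e)\text{ for all }v\ge0.
$$
Moreover, for $1\le k\le n$ and each $\tau\in\{\underline{12}0,110,101\}$,
\begin{equation}\label{eq:cnk}
\sum_{e\in\I_n,\ \zero(e)=k}y^{\occ_\tau(e)}=c_{n,k}(y).
\end{equation}
\end{theorem}

Section~\ref{sec:asc} deals with ascent sequences. We encode words by directed graphs and deduce Theorem~\ref{thm:matrix} and the generating functions. Reflecting the graphs then leads to Theorem~\ref{thm:sym}. Section~\ref{sec:inv} contains the proof of Theorem~\ref{thm:inv}, and Section~\ref{sec:open} states two problems that we leave open.

\section{On $\underline{12}0$ in ascent sequences}\label{sec:asc}

\subsection{Proof of Theorem~\ref{thm:matrix}}

A {\em network} is a finite row of vertices together with a multiset of edges, each directed from a vertex to one strictly on its right. Every vertex is assigned one of three types, subject to these rules:
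\begin{itemize}
\item a {\em root} has no incoming edge;
\item a {\em terminal} has no outgoing edge;
\item an {\em inner} vertex has at least one incoming and at least one outgoing edge.
\end{itemize}
The types are part of the data, and roots and terminals may be isolated. Following edges backwards shows that every inner vertex is reachable from a root on its left. A network is {\em simple} if it has no parallel edges.

A {\em $p$-fan} is a network with $p$ terminals and a single root, which is its first vertex. The {\em rank} of a non-root vertex of a fan is the number of vertices on its right.

Fans are the building blocks of networks. Let $G$ be a network whose last $p$ vertices are not roots, and let $F$ be a $p$-fan. We form a network $G*F$ by identifying the terminals of $F$, in order, with the last $p$ vertices of $G$, and placing the other vertices of $G$ before the root of $F$. All edges are kept, and the vertices of $G$ keep their types.

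\begin{lemma}\label{lem:glue}
Every network with at least one root can be written as $G*F$ in exactly one way.
\end{lemma}

\begin{proof}
Let $\rho$ be the last root, and let $X$ be the set of non-terminal vertices that cannot be reached from any other root. Then $X$ consists of $\rho$ and some inner vertices on its right, and no edge enters $X$ from outside.

Let $G$ be obtained by deleting $X$ and all edges that start in $X$. Each remaining inner vertex keeps its outgoing edges and is still reachable from a root, so $G$ is a network. Let $F$ consist of the vertices from $\rho$ onwards and the deleted edges, the vertices outside $X$ being declared terminals. Each vertex of $X$ keeps all of its edges in $F$, so $F$ is a fan. The given network is $G*F$.

Conversely, in any network $G*F$ the set $X$ is the set of non-terminal vertices of $F$. This proves uniqueness.
\end{proof}

For $p\ge0$, let $\W_p$ be the set of possibly empty words $w$ on $\N$ with
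$$
w_i<p+\asc(w_1\ldots w_i)\quad\text{for all }i.
$$
These are a variant of the $p$-ascent sequences of Kitaev and Remmel~\cite{kr}. The first letter is any $c<p$, and a nonempty $w\in\W_p$ can be extended by exactly the letters $c\le p+\asc(w)$. The following algorithm adapts the addition operation of Dukes and Parviainen~\cite{dp} to fans.

\begin{framed}
\begin{center}{\bf Algorithm F} (from words to fans)\end{center}
\noindent Input $w\in\W_p$. Start with a root followed by $p$ isolated terminals, and read the letters $c$ of $w$ from left to right.
\begin{itemize}
\item[(a)] If the current letter is not an ascent top, add an edge from the root to the vertex of rank $c$.
\item[(b)] If it is an ascent top, insert an inner vertex $\nu$ with exactly $c$ vertices on its right. Make every edge from the root to a vertex on the right of $\nu$ start at $\nu$ instead. Then add an edge from the root to $\nu$.
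\end{itemize}
\noindent Output the resulting graph $F_p(w)$.
\end{framed}

\begin{lemma}\label{lem:fan}
The map $F_p$ is a bijection from $\W_p$ to the set of $p$-fans, with the following properties.
\begin{enumerate}
\item[(i)] $F_p(w)$ has $\len(w)$ edges and $\asc(w)$ inner vertices.
\item[(ii)] If $w$ is nonempty, the rightmost neighbour of the root has rank $\last(w)$.
\item[(iii)] $F_p(w)$ is simple if and only if $w$ is primitive.
\item[(iv)] If $p\ge1$, the vertex of rank $0$ has $\zero(w)$ incoming edges. The number of its distinct neighbours is the number of maximal blocks of consecutive zeros in $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $F_p(w)$ is a fan satisfying (i) and (ii), and that $wc\in\W_p$. There are $p+\asc(w)$ non-root vertices, so the step for $c$ can be carried out. In step (b) the vertex $\nu$ receives an outgoing edge, because $\last(w)<c$. Hence $F_p(wc)$ is again a fan satisfying (i) and (ii).

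We prove bijectivity by induction on the number of edges. The only $p$-fan without edges is the initial one. In any other $p$-fan the root has a rightmost neighbour $\nu$, say of rank $c$. After step (b) this vertex is inner with exactly one incoming edge. After step (a) it is a terminal or has at least two incoming edges. So the last letter and the kind of the last step are determined by the fan.

If $\nu$ is inner with one incoming edge, delete $\nu$ and that edge, and let the edges leaving $\nu$ start at the root. We get a fan whose root has a neighbour of rank less than $c$. Otherwise delete one edge from the root to $\nu$. We get a fan whose root has no neighbour of rank less than $c$. In both cases the smaller fan is $F_p(w)$ for a unique $w$. By (i) and (ii), $wc$ lies in $\W_p$ and its last step restores the given fan.

Parallel edges are created only when step (a) is applied with $c$ equal to the previous letter, and they are never separated afterwards. This gives (iii).

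In step (b) we have $c\ge1$, so the vertex of rank $0$ never changes, and it gains an incoming edge exactly when a zero is read. By (ii), the root is not joined to it when a block of zeros begins. The block creates a bundle of edges from the root. The next letter, if there is one, is an ascent top and hands this bundle to a new inner vertex. Edges leaving inner vertices are never altered, and (iv) follows.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:matrix}}]
Call a network {\em Fishburn} if it has a single terminal $\infty$ and every root is joined to $\infty$. The terminal is then the last vertex, and we label the others $0,1,\ldots,k$ from left to right. Let $M_{ij}$ be the number of edges $i\to j$ for $i<j$, and let $M_{ii}$ be the number of edges $i\to\infty$. This identifies the Fishburn networks having $n$ edges with the matrices $M\in\M_n$, and the set of roots with $\Src(M)$. We define $\Psi$ in terms of networks, sending the empty sequence to the network whose only vertex is $\infty$.

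For a nonempty ascent sequence $f$ put $d(f):=\asc(f)+1$. For the empty sequence put $d:=0$ and $\last:=-1$. Write $w+v$ for the word obtained by adding $v$ to each letter of $w$.

Let $e$ be an ascent sequence with last entry $v$, and let $w+v$ be its longest suffix with all entries at least $v$, so that $e=f\cdot(w+v)$. If $f$ is nonempty, there is an ascent between the two factors. Hence $e\mapsto(f,v,w)$ is a bijection from nonempty ascent sequences to the triples in which $f$ is a possibly empty ascent sequence and
\begin{equation}\label{eq:triple}
\last(f)<v\le d(f),\qquad w\in\W_{d(f)+1-v},\qquad \last(w)=0.
\end{equation}
The low entries of $e$ are those of $f$ and those coming from the zeros of $w$. Therefore
\begin{equation}\label{eq:add}
\begin{gathered}
d(e)=d(f)+1+\asc(w),\qquad \Rmin(e)=\Rmin(f)\cup\{v\},\\
\occ(e)=\occ(f)+\occ(w).
\end{gathered}
\end{equation}
We set
$$
\Psi(e):=\Psi(f)*F_p(w),\qquad\text{where }p=d(f)+1-v,
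$$
and prove the theorem by induction on $n$.

The network $\Psi(f)$ has $d(f)+1$ vertices, and its set of roots is $\Rmin(f)$. So the first condition in~\eqref{eq:triple} says precisely that $p\ge1$ and that $\Psi(f)$ ends with $p$ non-root vertices. A network $G*F$ is Fishburn if and only if $G$ is Fishburn and the root of $F$ is joined to the vertex of rank $0$. By Lemma~\ref{lem:fan}(ii), the latter means $\last(w)=0$. Lemmas~\ref{lem:glue} and~\ref{lem:fan} now show that $\Psi$ is a bijection.

The gluing adds $1+\asc(w)$ vertices. The new root gets the label $v$, and the old roots precede it and keep their labels. With~\eqref{eq:add} this proves (i) and (iii). Item (iv) and the assertion on the diagonal sum follow from Lemma~\ref{lem:fan}(iii) and (iv).

It remains to count the zeros on the diagonal. Let $w$ have $\beta$ maximal blocks of zeros. By Lemma~\ref{lem:fan}(iv), exactly $1+\asc(w)-\beta$ of the new vertices are not joined to $\infty$. Since $w$ ends with $0$, it has $\beta-1$ ascents with bottom $0$, and each of its other ascents begins an occurrence of $\underline{12}0$. Thus $1+\asc(w)-\beta=\occ(w)$, and~\eqref{eq:add} completes the proof of (ii).
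\end{proof}

\begin{example}
For $e=0120231$ we have $f=0120$, $v=1$ and $w=120$. The network $\Psi(f)$ has vertices $0<a<b<\infty$ and edges $0\to a\to b\to\infty$ and $0\to\infty$. The fan $F_3(120)$ on the terminals $a,b,\infty$ has vertices $\rho<a<\nu<b<\infty$ and edges $\rho\to\nu\to b$ and $\rho\to\infty$. Hence
$$
\Psi(e)=\begin{pmatrix}1&0&1&0&0\\0&1&0&1&0\\0&0&0&0&1\\0&0&0&0&1\\0&0&0&0&1\end{pmatrix},
$$
in agreement with $\asc(e)=4$, $\occ(e)=2$ and $\Rmin(e)=\{0,1\}$.
\end{example}

\subsection{The generating functions}
Fishburn matrices can be counted by inclusion--exclusion on zero rows, a standard device (cf.~\cite{jel}). Together with Theorem~\ref{thm:matrix} it gives the following formulas.

\begin{theorem}\label{thm:gf}
Let $e$ range either over all nonempty ascent sequences, with $q=1/(1-x)$, or over the primitive ones, with $q=1+x$. Then
\begin{equation}\label{eq:gf}
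\sum_e x^{\len(e)}t^{\asc(e)+1}y^{\occ(e)}z^{\rmin(e)}
=\sum_{m\ge1}\prod_{j=1}^m\frac{t\bigl(z(q-1)+(q-1+y)(q^{j-1}-1)\bigr)}{1+ty(q^j-1)}.
\end{equation}
Moreover, let $k\ge0$ and $C\subseteq[k]$. The sum of $x^{\len(e)}y^{\occ(e)}$ over those $e$ with $\asc(e)=k$ and $\Rmin(e)=\{0,\ldots,k\}\setminus C$ equals
\begin{equation}\label{eq:gfset}
(q-1)^{k+1-|C|}\sum_{D\subseteq C}(-y)^{|D|}(q-1+y)^{|C|-|D|}\prod_{j\in C}\bigl(q^{\,j-|D\cap[j-1]|}-1\bigr).
\end{equation}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:matrix} we may count matrices. An unrestricted cell has weight $q$, a nonzero cell has weight $q-1$, and a zero on the diagonal has weight $y$.

Consider the upper triangular matrices with $k+1$ columns, all nonzero, such that $\Src(M)=\{0,\ldots,k\}\setminus C$. Only rows indexed by $C$ can vanish. Force the rows in $D\subseteq C$ to vanish, with sign $(-1)^{|D|}$. A column outside $C$ contributes $q-1$. For $j\in C$, the part of column $j$ above the diagonal is nonzero and has $j-|D\cap[j-1]|$ available cells. Its diagonal cell contributes $y$ if $j\in D$, and $q-1+y$ otherwise. This proves~\eqref{eq:gfset}.

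Now multiply by $t^{k+1}z^{k+1-|C|}$ and sum over $k$, $C$ and $D$. Let $m$ be the number of indices outside $D$, the first of which is $0$. The $j$-th of these indices has $j-1$ available cells above the diagonal and may or may not lie in $C$. It therefore contributes the $j$-th numerator in~\eqref{eq:gf}. It is followed by any number of indices in $D$, each contributing $-ty(q^j-1)$, and these give the $j$-th denominator.
\end{proof}

At $y=0$, formula~\eqref{eq:gfset} reduces to $(q-1)^{k+1}\prod_{j\in C}(q^j-1)$. The condition $\last(e)=i$ means that $i\notin C$ and $\{i+1,\ldots,k\}\subseteq C$, and summing over these sets $C$ with $q=1+x$ recovers~\eqref{eq:LF2}. At $t=y=z=1$ and $q=1/(1-x)$, formula~\eqref{eq:gf} becomes the series $\sum_{m\ge1}\prod_{j=1}^m(1-(1-x)^j)$ for all ascent sequences~\cite{bcdk}.

\subsection{Proof of Theorem~\ref{thm:sym}}
We use matrices over $\mathbb{Z}[t][[x]]$ with rows and columns indexed by $\N$. Let $\one$ be the all-ones column vector, and let $\chi(\cdot)$ be $1$ or $0$ according as its argument is true or false. Define
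$$
S_{p,p'}:=\chi(p'=p+1),\qquad R_{p,p'}:=\chi(p'\le p),\qquad J_{p,p'}:=\chi(p'=0),
$$
$$
W_{p,p'}:=\sum_{\substack{w\in\W_p\text{ primitive}\\ p+\asc(w)=p'}}x^{\len(w)}t^{\asc(w)},\qquad E:=RW.
$$
The empty word contributes the identity matrix $\Id$ to $W$. Modulo any power of $x$, each row of these matrices has finitely many nonzero entries. Hence all products below are well defined and associative.

\begin{lemma}\label{lem:N}
The matrix $N$ defined by $N_{p,s}:=(E^s\one)_p$ is symmetric.
\end{lemma}

\begin{proof}
Give a simple network the weight $x$ for each edge and $t$ for each inner vertex. We claim that $(E^s)_{p,h}$ is the total weight of the simple networks with $p$ terminals, $s$ roots, and exactly $h$ vertices lying to the right of all roots.

For $s=0$ the network consists of $p$ isolated terminals, so the claim holds. By Lemma~\ref{lem:glue}, a simple network with $s+1$ roots is uniquely $G*F$, where $G$ is simple with $s$ roots and $F$ is a simple $p'$-fan. If $G$ has parameter $h$, then $p'$ is any integer with $0\le p'\le h$, and this choice is described by $R$. By Lemma~\ref{lem:fan}, $F=F_{p'}(w)$ for a primitive $w\in\W_{p'}$, and $G*F$ has parameter $p'+\asc(w)$. This choice is described by $W$. The claim follows by induction.

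Thus $N_{p,s}$ is the total weight of all simple networks with $p$ terminals and $s$ roots. Reversing the order of the vertices and the direction of the edges, and exchanging roots with terminals, gives $N_{p,s}=N_{s,p}$.
\end{proof}

Next we express the sequences with a given profile through these matrices. Put
\begin{align*}
U_{\tH\tH}&:=tSW, & U_{\tH\tL}&:=\Id,\\
U_{\tL\tL}&:=tS(RW-\Id), & U_{\tL\tH}&:=tSR\bigl(\Id+t(W-\Id)S\bigr)W.
\end{align*}

\begin{lemma}\label{lem:transfer}
Let $\omega=\omega_1\ldots\omega_m$ be a word on $\{\tH,\tL\}$ with $\omega_1=\tH$ and $\omega_m=\tL$. Let $Z(\omega)$ be the sum of $x^{\len(e)}t^{\asc(e)}$ over the primitive ascent sequences with profile $\tB\omega$. Then
$$
Z(\omega)=tx^{m+1}\bigl(U_{\omega_1\omega_2}U_{\omega_2\omega_3}\cdots U_{\omega_{m-1}\omega_m}\one\bigr)_0.
$$
\end{lemma}

\begin{proof}
At position $i$ of such a sequence $e=e_1\ldots e_n$, call $\kappa=\asc(e_1\ldots e_i)$ the {\em ceiling}, $\mu=\min(e_i,\ldots,e_n)$ the {\em floor}, and $\kappa-\mu-1$ the {\em gap}. The entry $e_i$ is high if $e_i=\kappa$ and low if $e_i=\mu$. Call it {\em plain} if $\mu<e_i<\kappa$. Only $e_1$ is both high and low, so the gap is nonnegative for $i\ge2$. The floor can change only immediately after a low entry.

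Consider a string of consecutive plain entries that starts with floor $\mu$ and gap $p$. It has the form $w+(\mu+1)$ for a primitive $w\in\W_p$, and it ends with gap $p+\asc(w)$. So these strings, including the empty one, are described by $W$. A plain entry that follows a high entry is smaller than it, and hence has the same ceiling and floor.

Cut $e_2\ldots e_n$ into $m$ pieces, the $j$-th containing the entry recorded by $\omega_j$. The piece stops at that entry if $\omega_j=\tL$. If $\omega_j=\tH$, it also includes the maximal string of plain entries that follows. Give each plain entry the weight $x$ and each ascent top the weight $t$. The $m+1$ non-plain entries account for the factor $x^{m+1}$. The first piece is the single entry $e_2=1$, with gap $0$ and weight $t$. Suppose that the $j$-th piece ends with gap $p$. The next piece is as follows, according to $\omega_j\omega_{j+1}$.
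\begin{itemize}
\item[$\tH\tH$:] There is an ascent to a high entry, of gap $p+1$, followed by a plain string. This gives $tSW$.
\item[$\tH\tL$:] There is a descent to the floor, and the gap is unchanged. This gives $\Id$.
\item[$\tL\tL$:] By primitivity the low entry is followed by an ascent. So the ceiling rises by one, while the floor rises by any amount that leaves the gap nonnegative. This gives $tSR$. Then come a plain string and an entry equal to the new floor. The only forbidden choice is an unchanged floor with an empty string, which would repeat an entry. We obtain $tSRW-tS$.
\item[$\tL\tH$:] We start with $tSR$ as before. Either the high entry comes at once, or it is reached by an ascent after a nonempty plain string. This gives $\Id+t(W-\Id)S$. The plain string after the high entry gives $W$.
\end{itemize}

Conversely, every succession of such choices produces a primitive ascent sequence. The chosen floors increase weakly, and no entry is below its chosen floor. Each chosen floor is attained at the next entry marked $\tL$, which exists because $\omega_m=\tL$. Hence the chosen floors are the true ones, and the profile is $\tB\omega$.
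\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:sym}}]
We first show that $Z(\omega)=Z(\omega^*)$ for $\omega$ as in Lemma~\ref{lem:transfer}. For $X,Y$ in the algebra generated by $S$, $E$ and $J$, write $X\sim Y$ if $XN=NY^{\mathsf T}$. This relation is linear, and it is symmetric by Lemma~\ref{lem:N}. If $X\sim Y$ and $X'\sim Y'$, then $XX'\sim Y'Y$. Row $0$ and column $0$ of $N$ consist of ones, so comparing $(0,0)$ entries gives
\begin{equation}\label{eq:adj}
X\sim Y\quad\Longrightarrow\quad(X\one)_0=(Y\one)_0.
\end{equation}
Since $(EN)_{p,s}=N_{p,s+1}=(NS^{\mathsf T})_{p,s}$, we have $E\sim S$ and $S\sim E$. Also $J\sim J$, because $JN$ and $NJ^{\mathsf T}$ are both the all-ones matrix.

The definitions give
$$
(S-\Id)R=S,\qquad R(S-\Id)=S-J,\qquad SJ=J,\qquad JE=J,
$$
the last one because $\W_0$ contains only the empty word. Thus $SW=(S-\Id)E$ and $SRSW=S^2E-J$. It follows that
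\begin{gather*}
U_{\tH\tH}=t(S-\Id)E,\qquad U_{\tL\tL}=tS(E-\Id),\\
U_{\tL\tH}=tSE+t^2\bigl(SESE-SE^2-S^2E+J\bigr).
\end{gather*}
From these expressions we read off $U_{\tH\tH}\sim U_{\tL\tL}$ and $U_{\tL\tH}\sim U_{\tL\tH}$, and trivially $U_{\tH\tL}\sim U_{\tH\tL}$. In other words, $U_{ab}\sim U_{\bar b\bar a}$, where the bar exchanges $\tH$ and $\tL$. Hence
$$
U_{\omega_1\omega_2}\cdots U_{\omega_{m-1}\omega_m}\ \sim\ U_{\bar\omega_m\bar\omega_{m-1}}\cdots U_{\bar\omega_2\bar\omega_1},
$$
and $Z(\omega)=Z(\omega^*)$ follows from~\eqref{eq:adj} and Lemma~\ref{lem:transfer}.

A primitive ascent sequence with a single $\tB$ is either $0$ or has a profile covered by Lemma~\ref{lem:transfer}, since its second entry is high and its last entry is low. So there is a bijection $\iota$ on these sequences that preserves $\len$ and $\asc$ and replaces $\prof$ by $\prof^*$.

Now put $f\oplus g:=f\cdot(g+\asc(f)+1)$, so that $\prof(f\oplus g)=\prof(f)\prof(g)$. In a primitive sequence, every high entry except the first is an ascent top and exceeds all earlier entries. Cutting before each entry of type $\tB$ therefore writes a primitive ascent sequence uniquely as an $\oplus$-sum of primitive sequences with a single $\tB$. We extend $\iota$ by applying it to each summand.

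For primitive $e$, every low entry except the last is an ascent bottom. So $\occ(e)$ is $\asc(e)+1$ minus the number of low entries. Likewise $\sub(e)$ is $\asc(e)+1$ minus the number of high entries. Thus $\iota$ exchanges $\occ$ and $\sub$.

Finally, every ascent sequence arises uniquely from a primitive one $e$ by repeating each entry a positive number of times. The copies of an entry are high or low exactly when the entry is, and $\asc$, $\occ$ and $\sub$ do not change. Match the non-plain entries of $e$ with those of $\iota(e)$ according to the reversals that define $\prof^*$, and match the plain entries from left to right. Transferring the multiplicities along this matching extends $\iota$ to a bijection on $\A_n$ with the required properties.
\end{proof}

\section{On $\underline{12}0$ in inversion sequences}\label{sec:inv}

We prove Theorem~\ref{thm:inv} by giving two decompositions of $\I_n$, one suited to $110$ and one to $\underline{12}0$, that obey the same rules. Let $\I_0$ consist of the empty sequence. For $n\ge1$, let $\mathcal P_n$ be the set of pairs $(g,b)$ in which $g\in\I_{n-1}$ and $b$ is a binary word of length $\zero(g)+1$ that starts with $0$.

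The first decomposition is the one used in~\cite{cor,bbgr}. Given $e\in\I_n$, let $b$ be the subword formed by its zeros and ones. Let $g$ be obtained by deleting $e_1$ and lowering each positive entry by one. The map $\Delta(e):=(g,b)$ is a bijection from $\I_n$ to $\mathcal P_n$. Comparisons with an entry $e_i\ge2$ are unaffected by passing to $g$, and $b$ decides whether an entry $e_i\le1$ is low or begins an occurrence of $110$ or $101$. Hence
\begin{gather}
\occ_\tau(e)=\occ_\tau(g)+\occ_\tau(b)\qquad(\tau\in\{110,101\}),\label{eq:Docc}\\
m_0(e)=m_0(b),\qquad m_1(e)=m_1(b),\qquad m_v(e)=m_{v-1}(g)\quad(v\ge2).\label{eq:Dlow}
\end{gather}

To build the second decomposition, we first treat the sequences that end with $0$.

\begin{lemma}\label{lem:theta}
There is a bijection $\theta$ on $\{f\in\I_n:f_n=0\}$ with $\zero(\theta(f))=\zero(f)$ and $\occ_{110}(\theta(f))=\occ(f)$.
\end{lemma}

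\begin{proof}
Write $f=g\cdot0$, and let $\pi$ be the permutation of $[n-1]$ with $g_i=|\{j<i:\pi_j<\pi_i\}|$. Then $g_i=0$ if and only if $\pi_i$ is a left-to-right minimum, and $g$ and $\pi$ have the same ascents. Factor $\pi=a_1B_1\cdots a_\ell B_\ell$, where $a_1,\ldots,a_\ell$ are the left-to-right minima. As $f$ ends with $0$, the statistic $\occ(f)$ counts the ascents of $g$ with positive bottom. So $\occ(f)=\sum_i\asc(B_i)$.

Reverse each block $B_i$ to get a permutation $\sigma$ with the same left-to-right minima. For $a\in[n-1]$, let $g'_a$ be the nearest letter to the left of $a$ in $\sigma$ that is smaller than $a$, or $0$ if there is none. The map $\sigma\mapsto g'$ is the classical bijection from permutations to increasing trees~\cite[\S1.5]{st}, a tree being recorded by its sequence of parents $g'\in\I_{n-1}$. So $\theta(f):=g'\cdot0$ defines a bijection, and $\zero(g')=\ell=\zero(g)$.

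The statistic $\occ_{110}(g'\cdot0)$ is the number of positive entries of $g'$ minus the number of its distinct positive values. The first number is the total length of the blocks. The second is $\asc(\sigma)$, because $a>0$ occurs in $g'$ exactly when $a$ is an ascent bottom of $\sigma$. Every ascent top of $\sigma$ lies in a block, and the first letter of each nonempty block is one. The difference is therefore the number of descents inside the reversed blocks, which is $\sum_i\asc(B_i)$.
\end{proof}

We let $\theta$ fix the empty sequence.

\begin{lemma}\label{lem:delta}
There is a bijection $\Delta':\I_n\to\mathcal P_n$ such that, whenever $\Delta'(e)=(g,b)$, the relations~\eqref{eq:Dlow} hold and
\begin{equation}\label{eq:Dprime}
\occ(e)=\occ(g)+\occ_{110}(b).
\end{equation}
\end{lemma}

\begin{proof}
Write $e=f\cdot(h+1)$, where $f$ ends at the last zero of $e$, and let $\Delta(\theta(f))=(g_0,b_0)$. Then $b_0$ ends with $0$, and $g_0$ is empty or ends with $0$. Define $\Delta'(e):=(g,b)$, where
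$$
g:=\theta^{-1}(g_0)\cdot h,\qquad b:=b_0\cdot1^{\zero(h)}.
$$
Each entry of $h+1$ has been lowered by one and moved one place to the left, so $(g,b)\in\mathcal P_n$.

Conversely, let $(g,b)\in\mathcal P_n$. Deleting the final ones of $b$ gives $b_0$. Cutting $g$ after its $(\len(b_0)-1)$-th zero, or at the start if $\len(b_0)=1$, gives $\theta^{-1}(g_0)$ and $h$. The sequence $\Delta^{-1}(g_0,b_0)$ ends with $0$ and so determines $f$. Thus $\Delta'$ is a bijection.

We have $m_0(e)=\zero(f)=\zero(b_0)=m_0(b)$ and $m_1(e)=\zero(h)=m_1(b)$. For $v\ge2$ we have $m_v(e)=m_{v-1}(h)=m_{v-1}(g)$. This proves~\eqref{eq:Dlow}.

If a word $u$ is empty or ends with $0$, then $\occ(u\cdot u')=\occ(u)+\occ(u')$ for every word $u'$ on $\N$. With Lemma~\ref{lem:theta} and~\eqref{eq:Docc}, this gives
\begin{align*}
\occ(e)=\occ(f)+\occ(h)&=\occ_{110}(g_0)+\occ_{110}(b_0)+\occ(h)\\
&=\occ(\theta^{-1}(g_0))+\occ(h)+\occ_{110}(b)=\occ(g)+\occ_{110}(b).\qedhere
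\end{align*}
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:inv}}]
Let $\phi$ fix the empty sequence. If $\Delta'(e)=(g,b)$, put
$$
\phi(e):=\Delta^{-1}(\phi(g),b).
$$
By induction, $\phi$ is a bijection on $\I_{n-1}$ that preserves $\zero=m_0$. So this formula defines a bijection on $\I_n$. It preserves every $m_v$, because both $\Delta$ and $\Delta'$ satisfy~\eqref{eq:Dlow}. Comparing~\eqref{eq:Docc} with~\eqref{eq:Dprime} gives $\occ_{110}(\phi(e))=\occ(e)$.

It remains to prove~\eqref{eq:cnk} for $\tau\in\{110,101\}$. Suppose $\Delta(e)=(g,b)$ with $\zero(e)=k$ and $\zero(g)=j$. Then $b$ has $k$ zeros and $j+1-k$ ones, the ones being distributed among the $k$ slots that follow the zeros. The case $j=k-1$ gives the first term of~\eqref{eq:rec}. By~\eqref{eq:Docc}, it suffices to show for $j\ge k$ that
\begin{equation}\label{eq:binary}
\sum_b y^{\occ_\tau(b)}=k+\sum_{r=1}^{j-k}\binom{k+r-1}{r+1}y^r.
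\end{equation}
For $k=1$ both sides equal $1$, so let $k\ge2$.

For $0\le i\le j+1-k$, there are $\binom{k+i-2}{i}$ words $b$ with exactly $i$ ones before the last zero. Each has $\occ_{110}(b)=\max(i-1,0)$, which proves~\eqref{eq:binary} for $\tau=110$.

The statistic $\occ_{101}(b)$ is the number of ones before the last nonempty slot. It is at most $j-k$, and it vanishes for exactly $k$ words. For $1\le r\le j-k$, summing over the index $i$ of the last nonempty slot shows that it equals $r$ for
$$
\sum_{i=2}^k\binom{r+i-2}{r}=\binom{k+r-1}{r+1}
$$
words. This proves~\eqref{eq:binary} for $\tau=101$.
\end{proof}

\begin{example}
For $e=0120231$ we have $f=0120$, $h=120$ and $\theta(f)=0110$. So $\Delta'(e)=(000120,01101)$. On sequences that end with $0$ the maps $\phi$ and $\theta$ agree, and $\theta(000120)=011000$. Hence
$$
\phi(e)=\Delta^{-1}(011000,01101)=0122101.
$$
Both $e$ and $\phi(e)$ have low entries $0,0,1$, and $\occ(e)=\occ_{110}(\phi(e))=2$.
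\end{example}

\section{Two open problems}\label{sec:open}

The proof of Theorem~\ref{thm:sym} rests on a reflection of networks, but the matrix identities in it involve cancellation. We therefore do not have a direct description of the map $\iota$.

\begin{problem}
Construct an explicit involution on $\A_n$ that preserves $\asc$, exchanges $\occ$ and $\sub$, and sends $\prof$ to $\prof^*$.
\end{problem}

Our statistics count the positions at which occurrences begin. Theorem~\ref{thm:inv} becomes false if all occurrences are counted instead: $01110$ contains three occurrences of $110$, whereas no sequence in $\I_5$ contains more than two occurrences of $\underline{12}0$. The methods above do not address this other statistic.

\begin{problem}
Determine the distribution of the total number of occurrences of $\underline{12}0$ on $\A_n$ and on $\I_n$.
\end{problem}

\end{document}
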